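\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\renewcommand{\baselinestretch}{1.15}
\newcommand{\dd}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{\bf Exactly Weyl Invariant Spacetime\\ with Arbitrary Fundamental Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every finitely presented group is shown to be the fundamental group of a compact six-dimensional spacetime which is Weyl invariant to all orders in $\alpha'$, in every covariant renormalization scheme. The metric is smooth, has signature $(3,3)$, and is not Ricci flat. The Kalb-Ramond field strength is of the monopole type, with quantized flux. The dilaton can be taken either constant or varying. For each group, including the trivial one, infinitely many topologies occur. The product of any closed orientable three-manifold with a three-torus is also exactly Weyl invariant, with a geodesically complete metric.
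\end{abstract}

\section{Introduction}

A string propagates consistently in a metric $G_{\mu\nu}$, a Kalb-Ramond field strength $H_{\mu\nu\rho}$ and a dilaton $\Phi$ only if the world-sheet theory has no Weyl anomaly. In the critical dimension the anomaly coefficients are \cite{Callan}
\begin{align}
\beta^G_{\mu\nu}&=\alpha'\Big\{(Ricci)_{\mu\nu}+2\nabla_\mu\nabla_\nu\Phi-\tfrac14H_{\mu\rho\sigma}H_\nu{}^{\rho\sigma}\Big\}+O(\alpha'^2),\nonumber\\
\beta^B_{\mu\nu}&=\alpha'\Big\{-\tfrac12\nabla^\rho H_{\rho\mu\nu}+\nabla^\rho\Phi\,H_{\rho\mu\nu}\Big\}+O(\alpha'^2),\label{beta}\\
\beta^\Phi&=\alpha'\Big\{-\tfrac12\nabla^2\Phi+(\nabla\Phi)^2-\tfrac1{24}H_{\mu\nu\rho}H^{\mu\nu\rho}\Big\}+O(\alpha'^2).\nonumber
\end{align}
We consider products of flat spacetime with a six-dimensional manifold $M$, and ask which compact $M$ can occur.

Hosotani \cite{Hosotani} noted that, with constant $\Phi$, a nonzero $H$ requires timelike directions in $M$. Admitting them, he solved (\ref{beta}) to $O(\alpha')$ on products of two factors $SU(2)$ or $SL(2,R)$. His solutions have nonzero Ricci tensor. The compact one is $SU(2)\otimes\overline{SU(2)}$, of signature $(3,3)$, where $H$ is of the monopole type: closed but not exact. These are group manifolds with torsion, as in \cite{WZW}.

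More is now known at $O(\alpha')$, mostly in Lorentzian signature. The group manifolds were classified in \cite{CFS}, and supersymmetric solutions were described in \cite{GMR}. Further solutions come from pairs of contact three-manifolds \cite{MS} and from Kundt metrics \cite{GS}. Backgrounds valid to all orders are scarcer. Besides group manifolds and cosets, they include plane waves \cite{waves}, chiral null models \cite{HT,KT}, and the universal metrics of \cite{CGHP}. Calabi-Yau metrics can be corrected order by order \cite{NS}, but their fundamental groups are virtually abelian \cite{CG}.

We shall work with a strong form of Weyl invariance. Call a tensor {\it natural of order $m$} if it is a contracted polynomial in the metric, the Riemann tensor, $H$, $\nabla\Phi$ and their covariant derivatives, with $m$ derivatives in each term. The Riemann tensor counts as two derivatives and $H$ as one. In any covariant scheme, for the bosonic or the type II sigma model, the coefficient of $\alpha'^L$ in (\ref{beta}) is natural of order $2L$. We say that a background is {\it exactly Weyl invariant} if the $O(\alpha')$ terms in (\ref{beta}) vanish, and so do all natural scalars and all natural two-index tensors of order greater than two. Such a background solves (\ref{beta}) to all orders without any correction to the fields. Our main result is the following.

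\medskip\noindent
{\bf Theorem.} {\it Let $\Gamma$ be any finitely presented group. There are closed connected six-manifolds $M$, with $\pi_1(M)=\Gamma$ and arbitrarily large second Betti number, which carry a smooth metric of signature $(3,3)$ and a closed 3-form $H$ such that
\begin{itemize}
\item[(i)] with constant dilaton, the background is exactly Weyl invariant;
\item[(ii)] the Ricci tensor is not identically zero;
\item[(iii)] $H$ is not exact, and its periods lie in $4\pi^2\alpha'\Z$.
\end{itemize}
The same manifolds also carry such backgrounds with nonconstant dilaton.}
\medskip

The dimension and the signature are those of the compact example in \cite{Hosotani}. To our knowledge it was not known, even at $O(\alpha')$, that Weyl invariance in six dimensions leaves the fundamental group unrestricted.

Several ingredients are borrowed. The local ansatz is a chiral null model \cite{HT} with three null currents and no transverse directions. The treatment of higher loops adapts the familiar scaling argument for plane waves \cite{Schmidt,CGHP}. The remaining equation asks for a divergence-free framing of a three-manifold, which Gromov found by convex integration \cite{Gromov,EM,Salamon}. Joining torus bundles with different fibers is modeled on graph manifolds and F-structures \cite{ChG}. Imposing group relations by attaching an auxiliary block follows Gompf's construction of symplectic manifolds \cite{Gompf}; see \cite{FP} for related six-dimensional symplectic results. What is new is the reduction of (\ref{beta}) to Gromov's problem, and the blocks which allow the gluing to be done with exact solutions.

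\section{Consistency conditions}

The metric of $SU(2)\otimes\overline{SU(2)}$ can be written as $\sum_j(\sigma^j-\rho^j)(\sigma^j+\rho^j)$ in terms of the two sets of Maurer-Cartan forms. It is a fibration over $S^3$ with totally null fibers. We keep this structure but take the fibers to be tori.

Let $X$ be a $T^3$ bundle over an oriented three-manifold $\Sigma$. The base has local coordinates $x^i$ and the fiber has angles $v_a$ of period one $(i,a=1,2,3)$. The transition functions are $v\mapsto\Lambda v+f(x)$ with constant $\Lambda\in SL(3,\Z)$. The vectors $F^a=\dd/\dd v_a$ span a flat oriented vector bundle $V$ over $\Sigma$. We choose

\begin{itemize}
\item a connection $A_a=dv_a+a_{ai}(x)\,dx^i$, transforming with $\Lambda$;
\item a {\it triad} $e^a=e^a_i(x)\,dx^i$, that is, an orientation preserving isomorphism $T\Sigma\to V^*$;
\item a 3-form $h$ and a function $\Phi$ on $\Sigma$.
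\end{itemize}
The background is
\begin{equation}
ds^2=e^a\otimes A_a+A_a\otimes e^a,\qquad H=dB+h,\qquad B=e^a\wedge A_a .
\label{ansatz}
\end{equation}
It is globally defined on $X$, has signature $(3,3)$, and satisfies $dH=0$. We shall show that {\it it is exactly Weyl invariant whenever}
\begin{equation}
d\Omega_a=0,\qquad \Omega_a=\tfrac12\exp(-2\Phi)\,\epsilon_{abc}\,e^b\wedge e^c .
\label{master}
\end{equation}
There is no condition on $A_a$ or $h$.

\subsection*{Higher orders}

We work in a chart, and include any number of flat directions with Cartesian coordinates $Y$. Let $(G_s,H_s)$ be the background obtained by replacing $(a_{ai},h)$ with $(sa_{ai},sh)$. It is nondegenerate and depends smoothly on $s$, also at $s=0$. The map $\psi:(x,v,Y)\mapsto(x,\lambda^2v,\lambda Y)$ preserves $\Phi$ and gives
\begin{equation}
\psi^*G_1=\lambda^2G_s,\qquad \psi^*H_1=\lambda^2H_s,\qquad s=\lambda^{-2}.
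\end{equation}
A natural tensor $\mathcal T$ of order $m$ with $n$ lower indices is multiplied by $\lambda^{n-m}$ when $G$ and $H$ are both multiplied by $\lambda^2$. Its components depend only on $x$. Hence a component with $j$ indices along $v$ and $k$ indices along $Y$ obeys
\begin{equation}
\mathcal T[G_1,H_1,\Phi]=\lambda^{\,n-m-2j-k}\;\mathcal T[G_s,H_s,\Phi].
\label{scaling}
\end{equation}
Let $\lambda\to\infty$. The last factor has a finite limit, so the component vanishes if $m+2j+k>n$.

Thus all natural scalars of positive order vanish, including the whole of $\beta^\Phi$. All natural two-index tensors with $m>2$ vanish too. For $m=n=2$ only the components along $\Sigma$ survive, and they equal their values at $s=0$.

\subsection*{Lowest order}

It remains to evaluate those components for $A_a=dv_a$ and $h=0$. Let $E_a$ be the frame of $\Sigma$ dual to $e^a$, and put
\begin{equation}
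[E_a,E_b]=c_{ab}^{\,c}E_c,\qquad t_a=c_{ac}^{\,c},\qquad K_{ab}=c_{ac}^{\,d}\,c_{bd}^{\,c}.
\end{equation}
The contracted Jacobi identity is
\begin{equation}
E_c\,c_{ab}^{\,c}-c_{ab}^{\,d}\,t_d=E_bt_a-E_at_b .
\label{jacobi}
\end{equation}
The nonzero components of the fields are $G(E_a,F^b)=\delta_a^b$ and $H(E_a,E_b,F^c)=-c_{ab}^{\,c}$. The Koszul formula gives
\begin{equation}
\nabla_{E_a}E_b=\tfrac12c_{ab}^{\,c}E_c,\qquad
\nabla_{E_a}F^b=\nabla_{F^b}E_a=-\tfrac12c_{ac}^{\,b}F^c,\qquad
\nabla_{F^a}F^b=0 .
\end{equation}
The Ricci tensor is the sum of the two partial traces
\begin{align}
e^c\big(R(E_c,E_a)E_b\big)&=\tfrac12E_c\,c_{ab}^{\,c}-\tfrac14c_{ab}^{\,d}t_d+\tfrac12E_at_b-\tfrac14K_{ab},\nonumber\\
dv_c\big(R(F^c,E_a)E_b\big)&=-\tfrac14c_{ab}^{\,d}t_d+\tfrac12E_at_b-\tfrac14K_{ab}.
\end{align}
With the help of (\ref{jacobi}), the terms in (\ref{beta}) become
\begin{align}
(Ricci)_{ab}&=\tfrac12(E_at_b+E_bt_a)-\tfrac12K_{ab},\nonumber\\
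\tfrac14H_{a\rho\sigma}H_b{}^{\rho\sigma}&=-\tfrac12K_{ab},\nonumber\\
2\nabla_a\nabla_b\Phi&=(E_aE_b+E_bE_a)\Phi,\label{terms}\\
\nabla^\rho H_{\rho ab}&=-E_c\,c_{ab}^{\,c}+c_{ab}^{\,d}t_d=E_at_b-E_bt_a,\nonumber\\
\nabla^\rho\Phi\,H_{\rho ab}&=-[E_a,E_b]\Phi .\nonumber
\end{align}
The quadratic term $K_{ab}$ cancels between the curvature and the Kalb-Ramond field. Writing $w_a=t_a+2E_a\Phi$, we obtain the complete beta functions
\begin{equation}
\beta^G_{ab}=\frac{\alpha'}2(E_aw_b+E_bw_a),\qquad
\beta^B_{ab}=-\frac{\alpha'}2(E_aw_b-E_bw_a).
\end{equation}
On the other hand $d\Omega_a=-w_a\exp(-2\Phi)\,e^1\wedge e^2\wedge e^3$. So (\ref{master}) says that $w_a=0$, and the claim follows.

\section{Example I. $\Sigma\times T^3$}

If $e^a$ solves (\ref{master}) with $\Phi=0$, then $\exp(\Phi)\,e^a$ solves it for any given function $\Phi$. We therefore set $\Phi=0$, and call a solution a {\it divergence-free triad}. We shall need an existence statement which allows boundaries and monodromy.

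Let $\Sigma$ be compact and connected. Let $V_0$ be the quotient of $\R^3$ by the span of all vectors $(\Lambda-1)\zeta$, where $\zeta\in\R^3$ and $\Lambda$ runs over the monodromy of $V$. By Poincar\'e duality $H^3(\Sigma,\dd\Sigma;V)\cong H_0(\Sigma;V)=V_0$. A closed $V$-valued 2-form near $\dd\Sigma$ has a total flux in $V_0$, its image under the coboundary map. It extends to a closed form on $\Sigma$ if and only if this flux is zero.

\medskip\noindent
{\bf Lemma.} {\it Suppose that a divergence-free triad is given near a closed collar of $\dd\Sigma$, and that
\begin{itemize}
\item[(a)] it extends to some triad on $\Sigma$;
\item[(b)] the total flux of $\Omega$ through $\dd\Sigma$ vanishes in $V_0$.
\end{itemize}
Then it extends from the collar to a divergence-free triad on $\Sigma$. The extension can be chosen so that $(Ricci)_{ab}=\delta_{ab}$ over a small ball. The boundary may be empty.}
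\medskip

For the proof, embed a neighborhood of a closed interior ball in $SU(2)$, and prescribe $e^a=\sigma^a$ there, with the correct orientation. Since $d\sigma^a=\frac12\epsilon^{abc}\sigma^b\wedge\sigma^c$, we have $t_a=0$ and $K_{ab}=-2\delta_{ab}$. This triad is divergence-free, and (\ref{terms}) gives the stated Ricci tensor. Let $C$ be the union of the ball and the collar.

The group $GL^+(3,\R)$ is connected, so by (a) the data near $C$ extend to a triad $\tilde e$ on $\Sigma$. No flux leaves the ball, so by (b) the form $\Omega$ extends from a neighborhood of $C$ to a closed $V$-valued 2-form $\Omega^{(0)}$.

Write $\Omega_a=\frac12\Omega_a^i\,\epsilon_{ijk}\,dx^j\wedge dx^k$. The matrix $\Omega_a^i$ is the cofactor matrix of $e^a_i$, and taking cofactors is a diffeomorphism of $GL^+(3,\R)$. Hence it suffices to find a $V$-valued 1-form $b$, zero near $C$, such that
\begin{equation}
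\det\big(\Omega^{(0)}+db\big)>0 .
\label{open}
\end{equation}

We use Gromov's convex integration theorem (\cite{Gromov}, Section 2.4; \cite{EM}, Theorem 18.4.1). It concerns an open condition on 1-jets which is {\it ample}. This means the following: fix the point, the value, and the derivatives along a hyperplane, and vary the remaining derivative. Then the allowed set is either empty, or each of its components has the whole space as its convex hull. The theorem states that a formal solution of such a condition, which is a true solution near a closed subpolyhedron, can be deformed to a true solution without change near that subpolyhedron.

The triad $\tilde e$ supplies a formal solution of (\ref{open}). Take $b=0$, and assign to it antisymmetric first derivatives such that formally $db=\Omega(\tilde e)-\Omega^{(0)}$. Ampleness is checked as in \cite{Salamon}. Choose coordinates in which the hyperplane is $dx^3=0$. Varying $\dd_3b$ leaves the column $\Omega_a^3$ fixed and makes the other two columns arbitrary. If $\Omega_a^3=0$ the allowed set is empty. Otherwise it is affinely equivalent to $GL^+(2,\R)\times\R^5$. This set is connected. Its convex hull is everything, since any $2\times2$ matrix $P$ is the average of $P+s\mathbf 1$ and $P-s\mathbf 1$, which have positive determinant for large $s$. This proves the Lemma.

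\medskip
Now let $\Sigma$ be any closed connected orientable three-manifold. It is parallelizable, so the Lemma applies to the trivial bundle. Take $A_a=dv_a$ and $\int_\Sigma h\ne0$. The integral of $H$ over $\Sigma\times\{0\}$ is then nonzero. Thus {\it $\Sigma\times T^3$ is exactly Weyl invariant, with constant dilaton, nonzero Ricci tensor and $H$ of the monopole type.} After rescaling the triad, any function on $\Sigma$ can serve as the dilaton.

These metrics are geodesically complete. Write the velocity of a geodesic as $p^aE_a+\pi_aF^a$. The $p^a$ are constant, because the $F^a$ are Killing vectors. Since $\nabla_{F^a}F^b=0$, the geodesic equation for $\pi_a$ is inhomogeneous linear, with bounded coefficients. The velocity therefore cannot blow up at a finite value of the affine parameter.

\section{Example II. Spacetime with necks}

A single torus bundle gives only special fundamental groups. To go further we use regions in which one and the same background has the form (\ref{ansatz}) for two different fibrations. Exact Weyl invariance is a local property, so solutions can be joined along such regions.

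\subsection*{Necks}

For $\kappa=0$ or $1$, let $N_\kappa$ be the quotient of $\R^5=\{(x,y,v,p,q)\}$ by unit translations in $y,v,p,q$ and by
\begin{equation}
(x,y,v,p,q)\mapsto(x+1,\,y,\,v-\kappa y,\,p,\,q).
\label{deck}
\end{equation}
Thus $N_0=T^5$, while $N_1$ is the Heisenberg nilmanifold times $T^2$. The 1-form $\theta=dv+\kappa x\,dy$ is well defined. A {\it neck of type $(\kappa,\nu)$}, with $\nu>0$, is the manifold $\{-1\le u\le1\}\times N_\kappa$ with
\begin{equation}
ds^2=2\,(du\,\theta+\nu\,dx\,dp+dy\,dq),\qquad H=-\kappa\,du\wedge dx\wedge dy,\qquad\Phi=0 .
\label{neck}
\end{equation}
It is of the form (\ref{ansatz}), with $h=0$, base coordinates $(u,x,y)$, and
\begin{equation}
e^a=(du,\ \nu\,dx,\ dy),\qquad A_a=(\theta,\ dp,\ dq).
\label{first}
\end{equation}
This triad is divergence-free, and the fibration is a principal $T^3$ bundle. The flux of $\Omega$ through the $(x,y)$ torus is $\nu\,\dd_v$. The Euler vector on that torus, by which we mean the flux of $dA$, is $\kappa\,\dd_v$.

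For $\kappa=0$ and $\nu=1$, a second fibration comes from the symmetry
\begin{equation}
J:(u,v,x,y,p,q)\mapsto(-u,-v,p,q,x,y).
\label{swap}
\end{equation}
It preserves (\ref{neck}), reverses the neck, and exchanges the two base circles with two of the fiber circles. It changes $B$ by $-2(dx\wedge dp+dy\wedge dq)$.

For $\kappa=1$ there is a second fibration with base coordinates $(u,x,q)$:
\begin{equation}
e^a=(du,\ dq+x\,du,\ \nu\,dx),\qquad A_a=(dv,\ dy,\ dp).
\label{second}
\end{equation}
The metric is again (\ref{neck}). The potential $B$ differs from that of (\ref{first}) by the closed form $-2\,dy\wedge dq$, so $H$ is the same. The forms $\Omega_a$ are $\nu(dq+x\,du)\wedge dx$, $\nu\,dx\wedge du$ and $du\wedge dq$, which are closed. By (\ref{deck}) this fibration has monodromy around the $x$ circle, and none around the $q$ circle.

\subsection*{A test for condition (a)}

Suppose that $\dd\Sigma$ consists of tori, with product coordinates on their collars. Choose spin structures on $T\Sigma$ and on $V^*$. For a boundary loop, put $\delta_T=+1$ if the coordinate frame along it lifts to a closed loop in the spin bundle, and $\delta_T=-1$ otherwise. Define $\delta_V$ in the same way from the image of that frame under $e$. Both are homomorphisms from the fundamental group of each torus to $\{\pm1\}$. Linear changes of coordinates do not affect them.

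{\it If $\delta_T=\delta_V$, then condition (a) holds.} Indeed $e$ then lifts, over the collars, to an isomorphism of the spin bundles. Such isomorphisms are sections of a bundle whose fiber is the double cover of $GL^+(3,\R)$. This fiber is homotopy equivalent to $S^3$, so every partial section extends over a three-manifold.

\subsection*{Principal blocks}

Let $\Sigma$ be compact, connected and oriented, with boundary tori $T_1,\dots,T_k$. On each collar choose positive coordinates $(u,x,y)$, with $u$ increasing outward. Assume that $\Sigma$ has a spin structure with $\delta_T=1$ on all $T_i$. Assign to each $T_i$ a type $(\kappa_i,\nu_i)$ and a primitive vector $\xi_i\in\Z^3$, subject to
\begin{equation}
\sum_i\kappa_i\,\xi_i=0,\qquad \sum_i\nu_i\,\xi_i=0 .
\label{balance}
\end{equation}
{\it Then there is an exactly Weyl invariant principal $T^3$ bundle over $\Sigma$, with $h=\Phi=0$, whose $i$-th end is the neck (\ref{first}) of type $(\kappa_i,\nu_i)$ with $\dd_v=\xi_i$.}

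To see this, complete each $\xi_i$ to a positive basis $(\dd_v,\dd_p,\dd_q)$ of $\Z^3$. Principal $T^3$ bundles are classified by $H^2(\,\cdot\,;\Z^3)$. The first condition in (\ref{balance}) says that the class prescribed on the collars has zero image in $H^3(\Sigma,\dd\Sigma;\Z^3)=\Z^3$. So the bundle extends over $\Sigma$, and the connection extends by a partition of unity. The bundle $V^*$ is trivial, and its trivial spin structure has $\delta_V=1$, so (a) holds. The second condition in (\ref{balance}) is (b). The Lemma now provides the triad.

\subsection*{A cap}

{\it A neck of type $(1,\nu)$ can be closed off by a compact, exactly Weyl invariant cap.} Let $\Sigma_c$ be the exterior of the $(3,4)$ torus knot in $S^3$. We use the following standard facts \cite{BZ}:
\begin{equation}
\pi_1(\Sigma_c)=\langle\gamma_1,\gamma_2\mid\gamma_1^4=\gamma_2^3\rangle,\qquad
\mu=\gamma_1^{-1}\gamma_2,\qquad \varphi=\gamma_1^4,\qquad \ell=\varphi\,\mu^{-12}.
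\end{equation}
The loops $\mu$ and $\varphi$ form a basis for the boundary torus. The meridian $\mu$ normally generates the group, and the longitude $\ell$ bounds a Seifert surface.

Let the matrices
\begin{equation}
\mathsf S=\begin{pmatrix}0&-1&0\\1&0&0\\0&0&1\end{pmatrix},\qquad
\mathsf T=\begin{pmatrix}1&-1&0\\0&1&0\\0&0&1\end{pmatrix}
\end{equation}
act on $(v,y,p)$. They satisfy $\mathsf S^4=(\mathsf{ST})^3=1$. Hence $\gamma_1\mapsto\mathsf S$, $\gamma_2\mapsto\mathsf{ST}$ is a representation, under which $\mu\mapsto\mathsf T$ and $\varphi\mapsto1$. Let
\begin{equation}
X_c=(\widetilde\Sigma_c\times T^3)/\pi_1(\Sigma_c),\qquad \pi_1(X_c)=\Z^3\rtimes\pi_1(\Sigma_c),
\label{cap}
\end{equation}
be the associated torus bundle, with its flat connection. Take coordinates $(u,x,q)$ on the collar, with $u$ increasing inward, such that $\mu$ translates $x$ and $\varphi$ translates $q$ by one. The end of $X_c$ is then exactly the fibration (\ref{second}). Orient $\Sigma_c$ so that the triad (\ref{second}) is positive.

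The flux of $\Omega$ through the boundary is $\pm\nu\,\dd_v$. Since $\dd_v=(1-\mathsf T)\dd_y$, it vanishes in $V_0$. This is condition (b).

For condition (a), consider first $T\Sigma_c$. Along $\ell$ the coordinate frame is homotopic to the frame adapted to the boundary of the Seifert surface. The obstruction to extending it over that surface is the Euler characteristic modulo two, which is odd. Hence $\delta_T(\varphi)=\delta_T(\ell)=-1$ for both spin structures of $\Sigma_c$. The two structures give opposite values of $\delta_T(\mu)$.

A spin structure on $V^*$ is obtained by lifting its monodromy to the double cover of $SL(3,\R)$. On $V^*$ the generator $\gamma_1$ acts as a rotation by $\pi/2$, so either of its lifts has fourth power $-1$. The generator $\gamma_2$ acts with order three, so one of its lifts has cube $-1$. These lifts respect the relation $\gamma_1^4=\gamma_2^3$, and they send $\varphi$ to $-1$. The triad (\ref{second}) is constant along the $q$ circle, so $\delta_V(\varphi)=-1=\delta_T(\varphi)$. Choose the spin structure of $\Sigma_c$ for which $\delta_T(\mu)=\delta_V(\mu)$. Then (a) holds.

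The Lemma makes $X_c$ exactly Weyl invariant, with $h=\Phi=0$ and a single neck.

\section{Example III. Arbitrary fundamental group}

We now prove the Theorem. Let $f_1,f_2,f_3$ be the standard basis of $\Z^3$, with indices taken modulo three, and let $f=f_1+f_2+f_3$.

\subsection*{A block which imposes relations}

Let $\Sigma_1$ be the connected sum, at interior points, of four copies of $T^2\times[0,1]$. The $j$-th summand has boundary tori $T_{2j-1}$ and $T_{2j}$. Choose their coordinates so that the $x$ circle of each is parallel to the $y$ circle of the other. This agrees with their opposite boundary orientations. The product framings of the summands define a spin structure on $\Sigma_1$ with $\delta_T=1$. Assign the data
\begin{equation}
\begin{array}{c|cccc}
 & T_{2j-1}\ (j\le3) & T_{2j}\ (j\le3) & T_7 & T_8\\ \hline
(\kappa,\nu) & (1,1) & (1,1) & (1,2) & (0,1)\\
\xi & f_j+f_{j+1} & -f_{j+1} & -f & f
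\end{array}
\end{equation}
The two sums in (\ref{balance}) are $f-f$ and $f-2f+f$, so there is a principal block $X_1$ with these ends. Attach caps to its first seven necks, and call the result $W$. It has one remaining neck, of type $(0,1)$. We need two facts about it.

\medskip\noindent
(W1) {\it Every loop in a fiber of $X_1$ is contractible in $X_1$, and every 2-cycle in a fiber bounds in $X_1$.}

For $j\le3$, the sphere which cuts off the $j$-th summand is homologous to $T_{2j-1}+T_{2j}$. Its Euler vector is therefore $f_j$. The bundle over this sphere is $S^3\times T^2$, with the $f_j$ circle as the Hopf fiber. So this circle is contractible, and its product with either of the other coordinate circles bounds. Letting $j=1,2,3$ gives (W1). In particular $\pi_1(X_1)=\pi_1(\Sigma_1)$, the free product of four copies of $\Z^2$.

\medskip\noindent
(W2) {\it The group $\pi_1(W)$ is normally generated by the $y$ circle of the remaining neck.}

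By van Kampen's theorem, $\pi_1(W)$ is generated by the groups of $X_1$ and of the caps. In each capped neck the $v$ and $p$ circles are trivial by (W1). Inside the cap the $y$ circle is conjugate to the $v$ circle, because $\mathsf S\dd_v=\dd_y$. Hence the $y$ circles of $T_1,\dots,T_7$ are trivial in $W$, and so is the subgroup $\Z^3$ in (\ref{cap}) for every cap.

The two $y$ circles of a summand generate its fundamental group. If the $y$ circle of $T_8$ is also set equal to one, all of $\pi_1(X_1)$ becomes trivial. Then the $x$ circle of each capped neck is trivial. This circle is the meridian $\mu$ of the cap, which normally generates $\pi_1(\Sigma_c)$. Nothing remains, and (W2) follows.

\subsection*{The manifold}

Take a presentation of $\Gamma$ with $g$ generators and $r\ge3$ relators, adding trivial relators if necessary. The connected sum of $g$ copies of $S^1\times S^2$ has free fundamental group of rank $g$. Represent the relators by disjoint embedded circles in it, and fix a spin structure.

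Identify a neighborhood of each circle with $D^2\times S^1$ in such a way that the Cartesian frame lifts to a closed loop along $S^1$. This is possible because one full twist of the identification reverses the lifting sign. Remove two small open discs from $D^2$, and thus two parallel solid tori for each relator. Call the resulting manifold $\Sigma_0$. Killing the fundamental groups of its $2r$ boundary tori turns $\pi_1(\Sigma_0)$ into $\Gamma$.

On each boundary torus $\delta_T=+1$ along $S^1$. Around the small disc the coordinate frame rotates once, so there $\delta_T=-1$. For each relator, consider the annulus swept out by an arc joining the two discs. Change the spin structure by the class in $H^1(\Sigma_0;\Z_2)$ dual to these annuli. This reverses the signs around the discs and keeps those along $S^1$. Now $\delta_T=1$ on all the tori.

Give every end the type $(0,1)$. Give the two ends of the $j$-th relator the vectors $\xi=f_j$ and $\xi=-f_j$. Then (\ref{balance}) holds, and we obtain a principal block, which we may take to be $X_0=\Sigma_0\times T^3$ with $A_a=dv_a$. Attach a copy of $W$ to each end, identifying the necks by the map (\ref{swap}):
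\begin{equation}
M=X_0\cup_JW_1\cup_J\dots\cup_JW_{2r}.
\end{equation}
This is a closed connected six-manifold. The fields agree on the overlaps, so they are smooth. Near every point they have the form (\ref{ansatz}) and satisfy (\ref{master}). This proves (i). Property (ii) holds over the balls provided by the Lemma.

\subsection*{The topology}

On the $i$-th neck, the circles $v,x,y$ of $X_0$ are fiber circles of $W_i$. By (W1) they are trivial in $\pi_1(M)$. The $v$ circles of the various necks include $f_1,f_2,f_3$, so the whole fiber group of $X_0$ is trivial in $\pi_1(M)$. The base circles of the neck of $W_i$ are fiber circles of $X_0$. By (W2), $\pi_1(W_i)$ therefore has trivial image as well. It follows that $\pi_1(X_0)\to\pi_1(M)$ is onto and factors through $\Gamma$.

Conversely, the projection $\pi_1(X_0)\to\Gamma$ is trivial on the group of each neck. By van Kampen's theorem it extends to $\pi_1(M)$, if every $\pi_1(W_i)$ is sent to the identity. The two maps are inverse to each other, so
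\begin{equation}
\pi_1(M)\cong\Gamma .
\end{equation}

We have $b_1(X_0)\le g+2r+3$, and $b_1(W)\le1$ by (W2). Each of the $2r$ necks has $b_1=5$. The Mayer-Vietoris sequence gives
\begin{equation}
b_2(M)\ge10r-(g+2r+3)-2r=6r-g-3 .
\end{equation}
Adding trivial relators makes this as large as we wish, without changing $\Gamma$.

\subsection*{The flux}

Let $U$ be the union of $X_0$ and the caps, and let $U'$ be the union of the copies of $X_1$. They overlap in the necks. So far $H=dB$ on $U$ and $H=dB'$ on $U'$. On each neck $B-B'$ is $\pm2\,dy\wedge dq$ or $\pm2(dx\wedge dp+dy\wedge dq)$, a closed form with integer periods. An integral 3-cycle can be split as $Z_1+Z_2$, with $Z_1$ in $U$ and $Z_2$ in $U'$. The period of $H$ on it is $\int_{\dd Z_1}(B-B')$, an integer.

Choose a 3-form $h$ on $\Sigma_0$, supported away from the collars, with $\int h=1$. Its pullback to $X_0$, extended by zero, is Poincar\'e dual to the fiber of $X_0$ and has integer periods. By Section 2, the field strength $H+nh$ is exactly Weyl invariant with the same metric, for every integer $n$.

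Each boundary torus of $\Sigma_0\times\{0\}$ is carried by $J$ into a fiber of a copy of $X_1$. By (W1) it bounds there. So $\Sigma_0\times\{0\}$ can be completed to a 3-cycle $Z$ by chains which avoid the support of $h$, and
\begin{equation}
\int_Z(H+nh)=\int_ZH+n .
\end{equation}
For all but one value of $n$, the field strength is not exact. Finally multiply the metric and the field strength by $4\pi^2\alpha'$. This preserves exact Weyl invariance and gives (iii).

For a varying dilaton, take any nonzero function $\Phi$ on $\Sigma_0$ supported away from the collars and the ball. Replace $e^a$ by $\exp(\Phi)\,e^a$ on $X_0$. Condition (\ref{master}) and property (ii) are preserved, and $H$ changes by an exact form. This completes the proof of the Theorem.

\section{Discussions}

We have found that compact Weyl invariant spacetime in six dimensions can have any finitely presented fundamental group, even when every higher loop term is required to vanish separately. Since a compact manifold always has a finitely presented fundamental group, the list cannot be enlarged. For $\Gamma=1$ we obtain infinitely many simply connected manifolds, to be compared with $S^3\times S^3$ in \cite{Hosotani}. For a fixed metric the 3-form $h$ is free, so the allowed field strengths form an infinite-dimensional family.

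The Kalb-Ramond field is essential to the method. It cancels the term $K_{ab}$ in the Ricci tensor, and leaves three linear equations for the nine components of $\Omega$. The solutions of this underdetermined system can be made equal to a standard neck near the boundary, which is what permits the gluing.

The result has limits. It concerns string tree level and perturbation theory in $\alpha'$, and says nothing about world-sheet instantons. The triads are obtained from an existence theorem and are explicit only in the necks and the balls. We have proved geodesic completeness for Example I only. The monodromy in the caps spoils that argument for Example III, although the fields there are smooth and all scalar curvature invariants vanish. As in the compact example of \cite{Hosotani} there are three extra timelike directions, and we have not addressed the resulting problems of unitarity and stability. Whether all fundamental groups can be realized in six dimensions with only one or two timelike directions is left open.

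\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{Callan} C.G. Callan, D. Friedan, E.J. Martinec and M.J. Perry, {\it Nucl. Phys.} {\bf B262} (1985) 593.

\bibitem{Hosotani} Y. Hosotani, {\it Weyl invariant spacetime}, preprint OU-HET 419/2002 (2002).

\bibitem{WZW} E. Witten, {\it Comm. Math. Phys.} {\bf 92} (1984) 455; E. Braaten, T.L. Curtright and C.K. Zachos, {\it Nucl. Phys.} {\bf B260} (1985) 630.

\bibitem{CFS} A. Chamseddine, J. Figueroa-O'Farrill and W. Sabra, {\it Supergravity vacua and lorentzian Lie groups}, hep-th/0306278.

\bibitem{GMR} J.B. Gutowski, D. Martelli and H.S. Reall, hep-th/0306235; N. Bobev, B.E. Niehoff and N.P. Warner, arXiv:1204.1972.

\bibitem{MS} \'A. Murcia and C.S. Shahbazi, {\it Contact metric three manifolds and Lorentzian geometry with torsion in six-dimensional supergravity}, arXiv:1912.08723.

\bibitem{GS} A. Gil-Garc\'{\i}a and C.S. Shahbazi, {\it Complex spinorial forms, Brinkmann four-manifolds, and self-dual bundle gerbes}, arXiv:2605.22798.

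\bibitem{waves} D. Amati and C. Klim\v{c}\'{\i}k, {\it Phys. Lett.} {\bf B219} (1989) 443; G.T. Horowitz and A.R. Steif, {\it Phys. Rev. Lett.} {\bf 64} (1990) 260.

\bibitem{HT} G.T. Horowitz and A.A. Tseytlin, {\it A new class of exact solutions in string theory}, hep-th/9409021.

\bibitem{KT} C. Klim\v{c}\'{\i}k and A.A. Tseytlin, hep-th/9402120; A.A. Tseytlin, {\it Exact solutions of closed string theory}, hep-th/9505052.

\bibitem{CGHP} A.A. Coley, G.W. Gibbons, S. Hervik and C.N. Pope, {\it Metrics with vanishing quantum corrections}, arXiv:0803.2438.

\bibitem{NS} D. Nemeschansky and A. Sen, {\it Phys. Lett.} {\bf B178} (1986) 365.

\bibitem{CG} J. Cheeger and D. Gromoll, {\it J. Diff. Geom.} {\bf 6} (1971) 119.

\bibitem{Schmidt} H.-J. Schmidt, {\it Why do all the curvature invariants of a gravitational wave vanish?}, gr-qc/9404037.

\bibitem{Gromov} M. Gromov, {\it Partial Differential Relations} (Springer, 1986), Section 2.4, in particular p.~182.

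\bibitem{EM} Y. Eliashberg and N. Mishachev, {\it Introduction to the h-Principle} (American Mathematical Society, 2002).

\bibitem{Salamon} D.A. Salamon, {\it The three dimensional Fueter equation and divergence free frames}, arXiv:1202.4165, Appendix A.

\bibitem{ChG} J. Cheeger and M. Gromov, {\it J. Diff. Geom.} {\bf 23} (1986) 309.

\bibitem{Gompf} R.E. Gompf, {\it Ann. of Math.} {\bf 142} (1995) 527.

\bibitem{FP} J. Fine and D. Panov, arXiv:1108.5944; S. Baldridge and P. Kirk, arXiv:1105.3519.

\bibitem{BZ} G. Burde and H. Zieschang, {\it Knots}, 2nd ed. (de Gruyter, 2003), Chapter 3.

\end{thebibliography}

\end{document}
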